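# A short proof that critical weighted bounds imply scattering for the mass-subcritical NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Killip, Masaki, Murphy and Visan proved by concentration compactness that a solution of the short-range mass-subcritical NLS that stays bounded in the critical weighted space is forward-global and scatters. We give a short direct proof of their theorem in its full range. It rests on the mass identity for the difference between the solution and its Galilean boosts. It also shows that the scattering norm is bounded by a power of the critical norm.

## 1. Introduction

Let $d\ge1$ and $\mu=\pm1$, and consider
$$
(i\partial_t+\Delta)u=F(u):=\mu|u|^pu,\qquad \max\Big(\frac2d,\frac4{d+2}\Big)<p<\frac4d .\tag{1}
$$
Put $s=\frac2p-\frac d2$, so that $0<s<\min(1,\frac d2)$. The scale-invariant weighted space is $X=\mathcal F\dot H^s$, with norm $\|g\|_X=\||x|^sg\|_2$. We call
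$$f(t)=e^{-it\Delta}u(t)$$
the *profile* of $u$.

Let $t_0\in[-\infty,\infty)$ and $u_0\in X$. Masaki's local theory [Ma] gives a maximal-lifespan solution on $I_{\max}=(T_{\min},T_{\max})$ with $f\in C(I_{\max};X)$ and $f(t_0)=u_0$. If $t_0=-\infty$, the last condition is understood as a limit in $X$.

**Theorem 1** (Killip–Masaki–Murphy–Visan [KMMV]). *If $\sup_{t\in I_{\max}}\|f(t)\|_X<\infty$, then $T_{\max}=\infty$ and $f(t)$ converges in $X$ as $t\to\infty$.*

### Previous work

The only proof of Theorem 1 that I know of is the original one, which has three stages.

1. A minimal almost periodic counterexample is constructed from linear and nonlinear profile decompositions and a stability theorem.
2. A second limiting argument produces a self-similar counterexample.
3. This is shown to have finite mass by an iteration using paraproduct estimates and fractional chain rules. Conservation of mass then excludes it.

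That argument also bounds a space-time norm of $u$ by an unspecified function of $\sup\|f\|_X$.

Bellazzini, Forcella, Georgiev and Visciglia [BFGV] recently gave a direct proof of an analogous criterion in $H^{s'}\cap\mathcal FH^{s'}$ for $s<s'\le1$. It uses the integrability of a time weight, which fails at the critical value $s'=s$. For the radial defocusing equation with $d=3$ and $p=1$, global existence results in $X$ are proved in [SW, GSWY].

### What is new

We prove Theorem 1 without any of the three stages above. Beyond the local theory needed to state the theorem, we use only the dispersive estimate, the mass identity, and the inequalities of Hölder, Jensen, Young and Hardy–Littlewood–Sobolev. One argument covers all $d$, $p$, $\mu$ and $t_0$. It occupies Sections 2–4.

The proof is also quantitative. Call $(q,r)$ *admissible* if $2<q,r<\infty$ and $\frac2q+\frac dr=\frac d2$.

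**Theorem 2.** *There is $A=A(d,p)$ with the following property. Let $(q_1,r_1)$ be admissible with $r_1<d/s$, and put $\frac1{\tilde q}=\frac1{q_1}+s$ and $\frac1{\tilde r}=\frac1{r_1}-\frac sd$. If $E\ge1$ and $\sup_{I_{\max}}\|f\|_X\le E$, then*
$$\|u\|_{L_t^{\tilde q,2}L_x^{\tilde r}(I_{\max}\times\mathbb R^d)}\le C(d,p,q_1)\,E^{A+1}.$$

The scattering norm of [KMMV] is one of these Lorentz norms. Thus Theorem 2 recovers their uniform bound and makes it polynomial. It is proved in Section 5 and is not needed for Theorem 1.

### The idea

The mass of $u$ may be infinite. However, if $u_\xi$ is a Galilean boost of $u$, then $u_\xi-u$ has finite mass. Averaged over $|\xi|\le1/R$, this mass measures the part of the profile in $|x|\gtrsim R$. We prove two facts about it.

* If the nonlinearity is significant at times $t\sim R^2$, this averaged mass is at least of order $R^{-2s}$ (Lemma 4).
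* For $t\gg R^2$ it is almost conserved (Lemma 5). It can change only where $u$ and $u_\xi$ overlap, and the boost displaces $u$ by about $t/R$, far more than the natural length $\sqrt t$.

So each dyadic time interval with significant nonlinear interaction makes a permanent contribution to $\|f\|_X^2$ at its own spatial scale. There can be only boundedly many such intervals.

Several ingredients have precedents. Besov norms adapted to the Galilean group appear in [GOV, NO], and Lemma 3 is a dyadic variant of the Lorentz-space Strichartz estimate of [NO]. Cutting time into intervals that each carry a concentration is due to Bourgain [Bo]. Adding the contributions of many scales to a critical norm at a single time appears in [MR, Ta]. Conservation of mass is also decisive in [TY, KMMV], and almost conservation laws for the mass are used in [CKSTT, GSWY].

### The local theory

We use two qualitative properties of the maximal-lifespan solution. See [Ma, NO], or the summary in [KMMV, §2.6].

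**(L1)** For every compact $J\subset I_{\max}$ and every admissible $(q,r)$, we have $e^{it\Delta}|x|^sf\in L^q_tL^r_x(J\times\mathbb R^d)$.

**(L2)** If $T_{\max}<\infty$, then $f(t)$ has no limit in $X$ as $t\uparrow T_{\max}$.

Property (L1) is the Strichartz regularity with which the solution is constructed. Property (L2) is the usual continuation principle. The solution exists on any interval where the free evolution of its data has small Strichartz norm. If $f(t)$ converged, this smallness would hold on a fixed neighbourhood of $T_{\max}$ for all starting times close to $T_{\max}$.

## 2. Setup

Let $I\subset I_{\max}\cap(0,\infty)$ be an interval on which $\|f(t)\|_X\le E$, where $E\ge1$. Negative times will be handled by time reversal. In Sections 2–4, constants depend only on $d$ and $p$.

### Exponents

Since $2<dp<4$, we can fix $\theta$ with
$$\frac{dp-2}{p+2}<\theta<\min\Big\{\frac{dp-2}2,\ \frac{dp}{2(p+2)}\Big\}.$$
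Define $q,r,a,b$ by
$$\frac2q=\frac d2-\frac dr=\theta,\qquad \frac pa+\frac2q=1,\qquad\frac pb+\frac2r=1.\tag2$$
The bounds $0<\theta<\frac{dp}{2(p+2)}<\frac2{p+2}$ give
$$2<r<p+2<q<\infty,\qquad p<a<p+2<b<\infty .$$
In particular $(q,r)$ is admissible. Since $\frac db=\frac{2\theta}p$ and $\frac d2-s=\frac{dp-2}p$, the other two bounds on $\theta$ say that
$$\frac dr-\frac db<s<\frac d2-\frac db.$$
We can therefore fix $c$ with $\max(r,b/2)<c<b$, and $\gamma\in(0,1)$, such that
$$\frac dr-\frac dm+2\gamma\le s\le\frac d2-\frac dm-2\gamma\qquad\text{for } m\in\{b,c\}.\tag3$$

Let $D_j=[4^j,4^{j+1}]$ for $j\in\mathbb Z$. For an interval $J\subset(0,\infty)$ put
$$\|g\|_{S(J)}=\|g\|_{L^a_tL^b_x(J)},\qquad \|g\|_{Y(J)}^2=\sum_j\|g\|^2_{L^q_tL^r_x(J\cap D_j)}.$$
Define $Y'(J)$ like $Y(J)$, using the dual exponents $(q',r')$. It may happen that $a<1$, but we never use a triangle inequality in $L^a_t$.

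### Boosts

For $\xi\in\mathbb R^d$ let $B_\xi=e^{it\Delta}e^{ix\cdot\xi}e^{-it\Delta}$. Explicitly,
$$B_\xi g(x)=e^{ix\cdot\xi-it|\xi|^2}g(x-2t\xi).$$
Put
$$u_\xi=B_\xi u,\qquad z_\xi=u_\xi-u,\qquad G_\xi=F(u_\xi)-F(u).$$
Since $B_\xi F(u)=F(u_\xi)$, we have
$$e^{-it\Delta}z_\xi=(e^{ix\cdot\xi}-1)f,\qquad (i\partial_t+\Delta)z_\xi=G_\xi,\tag4$$
the latter in the Duhamel sense.

On every compact $J\subset I$,
$$z_\xi\in C_tL^2_x\cap L^q_tL^r_x\qquad\text{and}\qquad u\in L^q_tL^b_x\subset S(J).\tag5$$
Continuity in $L^2$ follows from (4), since $|e^{ix\cdot\xi}-1|\lesssim|\xi|^s|x|^s$. For the rest, let $v=e^{-i|x|^2/4t}u$. Then
$$|z_\xi|=|v(\cdot-2t\xi)-v|,\qquad \big|e^{it\Delta}|x|^sf\big|=(2t)^s\big||\nabla|^sv\big|.$$
By (L1), $|\nabla|^sv\in L^\infty_tL^2_x\cap L^q_tL^r_x$ on $J$. Now use $\|v(\cdot-h)-v\|_r\lesssim|h|^s\||\nabla|^sv\|_r$ and Sobolev's inequality $\|v\|_b\lesssim\||\nabla|^sv\|_\rho$, where $\frac d\rho=\frac db+s$. Here $2<\rho<r$ by (3).

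### The mass at scale $R$

Let $\operatorname{Av}$ denote the average over $|\xi|\le1$. For $R\in2^{\mathbb Z}$ define
$$\omega_R(t)^2=R^{2s}\operatorname{Av}\|z_{\xi/R}(t)\|_2^2\ \sim\ R^{2s}\int\min\Big(1,\frac{|x|}R\Big)^2|f(t,x)|^2\,dx .$$
The equivalence follows from (4) and $\operatorname{Av}|e^{ix\cdot\xi}-1|^2\sim\min(1,|x|)^2$. Since $0<s<1$, the right-hand expression gives
$$\sum_R\omega_R(t)^2\sim\|f(t)\|_X^2\le E^2,\tag6$$
$$\omega_{R'}(t)\lesssim\max(R/R',R'/R)\,\omega_R(t),\tag7$$
$$R^s\|z_{\xi/R}(t)\|_2\lesssim(1+|\xi|)\,\omega_R(t)\qquad(\xi\in\mathbb R^d).\tag8$$

The rescaled solution $4^{j/p}u(4^jt,2^jx)$ obeys the same bound $E$. This rescaling moves $D_j$ to $D_0$, and it preserves the $S$-norm because $\frac2a+\frac db=\frac2p$. It replaces $\omega_R(t)$ by $\omega_{2^jR}(4^jt)$.

## 3. Three lemmas

**Lemma 3** (Strichartz estimate). *Let $(i\partial_t+\Delta)z=G$ on an interval $J\subset(0,\infty)$, and let $\tau\in J$. Then*
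$$\Big\|\int_Je^{-it\Delta}G\,dt\Big\|_2\lesssim\|G\|_{Y'(J)},\qquad \|z\|_{L^\infty_tL^2_x(J)}+\|z\|_{Y(J)}\lesssim\|z(\tau)\|_2+\|G\|_{Y'(J)}.$$

*Proof.* The dispersive estimate is $\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-2/q}$. For scalar functions $g$ we have
$$\Big\|\int_{D_k}|t-t'|^{-2/q}g(t')\,dt'\Big\|_{L^q(D_j)}\lesssim4^{-|j-k|/q}\|g\|_{L^{q'}(D_k)}.\tag9$$
For $|j-k|\le1$ this is the Hardy–Littlewood–Sobolev inequality. Otherwise $|t-t'|\sim4^{\max(j,k)}$, and it is Hölder's inequality. By Young's inequality for sequences,
$$\sum_j\Big\|\int_J\|e^{i(t-t')\Delta}G(t')\|_r\,dt'\Big\|_{L^q(D_j)}^2\lesssim\|G\|_{Y'(J)}^2 .$$
This bounds the Duhamel term in $Y(J)$. Pairing $\int_Je^{i(t-t')\Delta}G(t')\,dt'$ with $G$ gives the first claim, which bounds the Duhamel term in $L^\infty_tL^2_x$. The dual of the first claim is $\|e^{it\Delta}\phi\|_{Y(J)}\lesssim\|\phi\|_2$, which handles the free term. ∎

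Call an interval $J\subset I$ **quiet** if
$$\|u\|_{S(J\cap D_j)}\le\eta\qquad\text{for every }j,$$
where $\eta=\eta(d,p)>0$ is a small constant. A quiet interval may meet infinitely many $D_j$.

We have $|G_\xi|\lesssim(|u|^p+|u_\xi|^p)|z_\xi|$ and $\|u_\xi(t)\|_b=\|u(t)\|_b$. On a quiet interval, Hölder's inequality and (2) therefore give $\|G_\xi\|_{Y'}\lesssim\eta^p\|z_\xi\|_Y$. Fix $\eta$ so small that this term can be absorbed in Lemma 3. Then
$$\|z_\xi\|_{L^\infty_tL^2_x(J)}+\|z_\xi\|_{Y(J)}+\|G_\xi\|_{Y'(J)}\lesssim\|z_\xi(\tau)\|_2\qquad(J\text{ quiet},\ \tau\in J).\tag{10}$$
For compact $J$ the absorption is justified by (5). The general case follows by exhaustion.

**Lemma 4** (Concentration). *If $J\subset D_0$ is quiet, $\tau\in J$ and $m\in\{b,c\}$, then*
$$\|u\|_{L^q_tL^m_x(J)}\lesssim E^{1-\gamma}\omega_1(\tau)^\gamma\lesssim E .$$

*Proof.* Choose $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\sum_{R\in2^{\mathbb Z}}\psi(x/R)^2=1$ for $x\ne0$. Write $\psi(x)=\int e^{ix\cdot\xi}\varphi(\xi)\,d\xi$, so that $\varphi$ is a Schwartz function with $\int\varphi=0$. Let
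$$P_R=e^{it\Delta}\psi(x/R)e^{-it\Delta}=\int\varphi(\xi)B_{\xi/R}\,d\xi .$$
Then $u=\sum_RP_R^2u$ in the sense of distributions, and $P_Ru=\int\varphi(\xi)z_{\xi/R}\,d\xi$. By (10) and (8),
$$\|P_Ru\|_{L^\infty_tL^2_x(J)}+\|P_Ru\|_{L^q_tL^r_x(J)}\lesssim R^{-s}\omega_R(\tau).$$

Also $|P_Rg(x)|\le\int|\varphi(\xi)|\,|g(x-2t\xi/R)|\,d\xi$, and $t\sim1$. So Young's inequality gives $\|P_Rg\|_m\lesssim R^{d/\rho-d/m}\|g\|_\rho$ for $1\le\rho\le m$. Apply this to $g=P_Ru$, with $\rho=2$ if $R\le1$ and $\rho=r$ if $R>1$. By (3),
$$\|u\|_{L^q_tL^m_x(J)}\lesssim\sum_R\min(R,R^{-1})^{2\gamma}\,\omega_R(\tau).$$
By (6) and (7), $\omega_R\lesssim E^{1-\gamma}\max(R,R^{-1})^\gamma\omega_1^\gamma$. Summing in $R$ proves the lemma. ∎

The next lemma is the key step.

**Lemma 5** (Almost conservation). *Let $\kappa=\min(1,p)$ and $\delta=\kappa(\frac dc-\frac db)>0$. If $J\subset D_0$ is quiet and $\tau,\tau'\in J$, then for all $R\in2^{\mathbb Z}$,*
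$$\omega_R(\tau)\le(1+CER^\delta)\,\omega_R(\tau').$$

*Proof.* For $\alpha,\beta\in\mathbb C$,
$$\operatorname{Im}\big[(F(\alpha)-F(\beta))\overline{(\alpha-\beta)}\big]=\mu\,(|\beta|^p-|\alpha|^p)\operatorname{Im}(\alpha\bar\beta).$$
If $0<|\beta|\le|\alpha|$, then $|\alpha|^p-|\beta|^p\lesssim|\alpha|^{p-1}|\alpha-\beta|$ and $|\operatorname{Im}(\alpha\bar\beta)|\le|\beta||\alpha-\beta|$. Moreover $|\beta||\alpha|^{p-1}\le|\beta|^\kappa|\alpha|^{p-\kappa}$. Hence, for all $\alpha$ and $\beta$,
$$\Big|\operatorname{Im}\big[(F(\alpha)-F(\beta))\overline{(\alpha-\beta)}\big]\Big|\lesssim\min(|\alpha|,|\beta|)^\kappa\max(|\alpha|,|\beta|)^{p-\kappa}|\alpha-\beta|^2.\tag{11}$$

The mass identity for (4) is
$$\|z_\xi(\tau)\|_2^2-\|z_\xi(\tau')\|_2^2=2\int_{\tau'}^\tau\!\!\int\operatorname{Im}(G_\xi\overline{z_\xi})\,dx\,dt.$$
It is justified by mollifying in $x$, since $z_\xi\in C_tL^2_x\cap L^q_tL^r_x$ and $G_\xi\in L^{q'}_tL^{r'}_x$.

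Use this identity with $\xi/R$ in place of $\xi$, where $|\xi|\le1$, and put
$$w_\xi=\min(|u|,|u_{\xi/R}|).$$
The corresponding maximum has $S(J)$-norm at most $2\eta$. By (11) and Hölder's inequality with (2), followed by (10) and (8),
$$\Big|\|z_{\xi/R}(\tau)\|_2^2-\|z_{\xi/R}(\tau')\|_2^2\Big|\lesssim\|w_\xi\|_{S(J)}^\kappa\|z_{\xi/R}\|_{L^q_tL^r_x(J)}^2\lesssim\|w_\xi\|_{S(J)}^\kappa\,R^{-2s}\omega_R(\tau')^2 .$$
Multiplying by $R^{2s}$ and averaging, we see that it suffices to prove
$$\operatorname{Av}\|w_\xi\|_{S(J)}^\kappa\lesssim ER^\delta.\tag{12}$$

Since $0<b-c<c$ and $t\sim1$, Jensen's inequality gives, for every $x$,
$$\operatorname{Av}|u_{\xi/R}(t,x)|^{b-c}\le\big(\operatorname{Av}|u(t,x-2t\xi/R)|^c\big)^{\frac{b-c}c}\lesssim\big(R^{d/c}\|u(t)\|_c\big)^{b-c}.$$
As $w_\xi^b\le|u|^c|u_{\xi/R}|^{b-c}$, integrating in $x$ yields
$$\big(\operatorname{Av}\|w_\xi(t)\|_b^b\big)^{1/b}\lesssim R^{d/c-d/b}\|u(t)\|_c .$$
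Now use Jensen's inequality again (as $\kappa<a<b$), and then Lemma 4 (as $a<q$ and $|J|\le3$):
$$\operatorname{Av}\|w_\xi\|_{S(J)}^\kappa\le\Big(\int_J\big(\operatorname{Av}\|w_\xi(t)\|_b^b\big)^{a/b}dt\Big)^{\kappa/a}\lesssim R^\delta\|u\|_{L^a_tL^c_x(J)}^\kappa\lesssim R^\delta E^\kappa .$$
Since $E^\kappa\le E$, this proves (12). ∎

## 4. Proof of Theorem 1

Put
$$\sigma=\frac1a-\frac1q>0,\qquad A=\frac1\sigma+\frac2\gamma+\frac2\delta\Big(1+\frac1\sigma\Big).$$

**Proposition 6.** *The interval $I$ is a union of $O(E^A)$ quiet intervals.*

*Proof.* First let $I$ be compact, with right endpoint $T$. By (5), we can cut each nonempty $I\cap D_j$ into $n_j\ge0$ closed intervals on which $\|u\|_S=\eta$, and at most one more on which $\|u\|_S<\eta$. All these pieces are quiet.

Let $J\subset D_j$ be a piece with $\|u\|_{S(J)}=\eta$, and let $\tau\in J$. Rescaling, Hölder's inequality in time and Lemma 4 give
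$$1\lesssim(4^{-j}|J|)^\sigma E^{1-\gamma}\omega_{2^j}(\tau)^\gamma .$$
Since $\omega_{2^j}\lesssim E$, this forces $|J|\gtrsim4^jE^{-1/\sigma}$. Since $|J|\le3\cdot4^j$, it also bounds $\omega_{2^j}(\tau)$ from below. Thus
$$n_j\lesssim E^{1/\sigma}\qquad\text{and}\qquad\omega_{2^j}(\tau)\gtrsim E^{1-1/\gamma}.\tag{13}$$

Let $L\ge0$ be the least integer with $2^{L\delta}\ge E^{1+1/\sigma}$. Apply the rescaled Lemma 5 on each piece between $\tau$ and $T$. There are $O(E^{1/\sigma})$ pieces in each $D_k$, so
$$\omega_{2^{j-L}}(\tau)\le\exp\Big(CE^{1+1/\sigma}\sum_{k\ge j}2^{(j-L-k)\delta}\Big)\,\omega_{2^{j-L}}(T)\lesssim\omega_{2^{j-L}}(T).$$
Together with (7) and (13), this gives
$$\omega_{2^{j-L}}(T)\gtrsim2^{-L}E^{1-1/\gamma}\qquad\text{whenever }n_j\ge1 .$$
Square, sum over these $j$, and use (6) at the single time $T$. We obtain the first of the following bounds; the second comes from (13):
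$$\#\{j:\|u\|_{S(I\cap D_j)}>\eta\}\lesssim4^LE^{2/\gamma},\qquad\sup_j\|u\|_{S(I\cap D_j)}^a\lesssim E^{1/\sigma}.\tag{14}$$

These bounds do not depend on $I$, so by monotone convergence they also hold when $I$ is not compact. Each $I\cap D_j$ counted in (14) is a union of $O(E^{1/\sigma})$ quiet intervals. The components of the rest of $I$ are quiet by definition. The total number of intervals is $O(4^LE^{2/\gamma+1/\sigma})=O(E^A)$. ∎

*Proof of Theorem 1.* Let $d\nu(\xi)=|\xi|^{-d-2s}d\xi$. Since $0<s<1$, the integral $\int|e^{ix\cdot\xi}-1|^2\,d\nu(\xi)$ converges. By scaling and rotation it is a constant multiple of $|x|^{2s}$. Hence
$$\|g\|_X^2=C\int\|(e^{ix\cdot\xi}-1)g\|_2^2\,d\nu(\xi).\tag{15}$$
By (4), (10) and (15), every quiet $J$ satisfies $\int\|G_\xi\|_{Y'(J)}^2\,d\nu\lesssim E^2$. Proposition 6 therefore gives
$$\int\|G_\xi\|_{Y'(I)}^2\,d\nu(\xi)<\infty.$$
For $t<t'$ in $I$, (15), (4) and Lemma 3 give
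$$\|f(t')-f(t)\|_X^2\lesssim\int\|G_\xi\|_{Y'([t,t'])}^2\,d\nu(\xi).$$
By dominated convergence, the right side tends to zero as $t$ and $t'$ approach the same endpoint of $I$. So $f$ has a limit in $X$ at each endpoint of $I$, including when that endpoint is $0$ or $\infty$.

If $T_{\max}>0$, apply this at the right endpoint of $I=I_{\max}\cap(0,\infty)$. If $T_{\max}\le0$, apply it to the solution $\overline{u(-t)}$, whose profile is $\overline{f(-t)}$, at the left endpoint of $I=-I_{\max}$. In either case $f(t)$ converges in $X$ as $t\uparrow T_{\max}$. By (L2), $T_{\max}=\infty$, and the limit is the scattering state. ∎

## 5. Proof of Theorem 2

Constants may now depend on $q_1$. By time reversal it suffices to work on $I=I_{\max}\cap(0,\infty)$. We use two more standard linear facts.

* The inhomogeneous Strichartz estimate [KT]: the Duhamel operator maps $L^{q'}_tL^{r'}_x$ boundedly to $L^{q_1}_tL^{r_1}_x$.
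* The embedding $\dot B^s_{r_1,2}\subset L^{\tilde r}$ in difference form [BCD, Chapter 2]: for $v\in\dot H^s$,
$$\|v\|_{\tilde r}^2\lesssim\int\|v(\cdot-h)-v\|_{r_1}^2\,d\nu(h).\tag{16}$$

**Step 1: changing the admissible pair.** Define $Y_1$ like $Y$, using $(q_1,r_1)$. We claim that, in the setting of Lemma 3,
$$\|z\|_{Y_1(J)}\lesssim\|z(\tau)\|_2+\|G\|_{Y'(J)}.\tag{17}$$
The proof of Lemma 3 applies to any admissible pair, which handles the free term. In the Duhamel term, the contribution of $D_k$ to $D_j$ for $|j-k|\le1$ is bounded by the inhomogeneous Strichartz estimate.

For $|j-k|\ge2$, the contribution is, up to sign, the operator
$$T_{jk}G=1_{D_j}(t)\int_{D_k}e^{i(t-t')\Delta}G(t')\,dt'$$
applied to a time truncation of $G$ that does not depend on $t$. By Lemma 3 and (9), $T_{jk}$ maps $L^{q'}_tL^{r'}_x$ to $L^\infty_tL^2_x$ with norm $O(1)$, and to $L^q_tL^r_x$ with norm $O(4^{-|j-k|/q})$.

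If $q_1\ge q$, Hölder's inequality gives norm $O(4^{-|j-k|/q_1})$ into $L^{q_1}_tL^{r_1}_x$. If $q_1<q$, exchange the two pairs and use $T_{jk}^*=T_{kj}$ to get norm $O(4^{-|j-k|/q})$. Young's inequality for sequences now gives (17).

**Step 2: a square-summable bound.** Applying (16) to $v=e^{-i|x|^2/4t}u$ with $h=2t\xi$ gives
$$t^{2s}\|u(t)\|_{\tilde r}^2\lesssim\int\|z_\xi(t)\|_{r_1}^2\,d\nu(\xi).$$
For quiet $J$, Minkowski's inequality, (17), (10) and (15) then yield
$$\sum_j\|t^su\|_{L^{q_1}_tL^{\tilde r}_x(J\cap D_j)}^2\lesssim\int\|z_\xi\|_{Y_1(J)}^2\,d\nu(\xi)\lesssim E^2 .$$
By Proposition 6, the numbers $y_j=\|t^su\|_{L^{q_1}_tL^{\tilde r}_x(I\cap D_j)}$ satisfy $\|y\|_{\ell^2}\lesssim E^{A+1}$.

**Step 3: the Lorentz norm.** Let $g(t)=1_I(t)\|u(t)\|_{\tilde r}$, and let $g^*$ be its decreasing rearrangement. Discard the interval $(0,4^k)$ and apply Chebyshev's inequality on the rest:
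$$g^*(2\cdot4^k)\le4^{-k/q_1}\|g\|_{L^{q_1}(4^k,\infty)}\le4^{-k/\tilde q}\sum_{j\ge k}4^{-(j-k)s}y_j .$$
By Young's inequality for sequences,
$$\|g\|_{L^{\tilde q,2}}^2\sim\sum_k4^{2k/\tilde q}g^*(2\cdot4^k)^2\lesssim\sum_jy_j^2\lesssim E^{2(A+1)} .\qquad∎$$
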